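\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=21cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Positive solutions of Schr\"odinger--Poisson systems with periodic potentials and arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
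\maketitle

\begin{abstract}
\noindent We study the Schr\"odinger--Poisson system in $\R^3$ with a periodic potential $V$, a power nonlinearity of exponent $3<p<6$ and an arbitrary positive coupling constant. For an open and dense set of potentials, which contains all those having a strict local extremum, we prove that there are infinitely many positive solutions if $-\Delta+V\ge 0$, and none otherwise. No Pohozaev type condition and no small parameter are assumed. The method also applies to almost periodic potentials.
\end{abstract}

\medskip
{\small\noindent Keywords: Schr\"odinger--Poisson system; Periodic potentials; Subcubic nonlinearities; Positive solutions; Variational reduction.}

\section{Introduction and main results}\label{sec:intro}

We look for positive solutions $u\in H^1(\R^3)$ of the Schr\"odinger--Poisson system, written as the single equation
\begin{equation}\label{SP}
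-\Delta u+V(x)u+\lambda\phi_u u=u^{p-1},\qquad \phi_u:=\frac{1}{4\pi|x|}*u^2 .
\end{equation}
Here $3<p<6$, the coupling constant $\lambda>0$ is prescribed, and $V$ is a continuous potential, periodic with respect to a lattice of $\R^3$. Such solutions are critical points of
\begin{equation}\label{energy}
I(u)=\frac12\int_{\R^3}\left(|\nabla u|^2+Vu^2\right)dx+\frac{\lambda}{4}\int_{\R^3}\phi_uu^2\,dx-\frac1p\int_{\R^3}u_+^p\,dx .
\end{equation}

Equation \eqref{SP} describes standing waves of charged particles interacting with their own electrostatic field, see \cite{BF}. A periodic potential models a crystal or an optical lattice.

When $V$ is a positive constant, Ruiz \cite{Ru} found a positive solution for every $\lambda>0$ and $3<p<6$, and showed that there is none if $2<p\le3$ and $\lambda$ is large. We refer to \cite{AR} for multiplicity and to \cite{AP} for ground states. Positive periodic potentials were treated in \cite{ASS,SM,ZZ} for nonlinearities growing faster than a cubic, which for \eqref{SP} means $p>4$. In that regime Palais--Smale sequences are bounded and the Nehari manifold is available.

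The range $3<p<4$ is harder, because the quartic term in \eqref{energy} dominates on every ray. The difficulty of bounding Palais--Smale sequences there is discussed in \cite{DMT}. The monotonicity trick \cite{Je} provides bounded ones for almost every value of a parameter, see for instance \cite{RS}. To reach a prescribed value one then uses the Pohozaev identity, and this requires an assumption such as
\begin{equation}\label{poho}
2V(x)+x\cdot\nabla V(x)\ge0,
\end{equation}
see \cite{LWZ,ZZ}. Whether assumptions of this kind are necessary was asked in \cite{SWW}, where steep potential wells are studied. A nonconstant periodic $C^1$ function never satisfies \eqref{poho}. To our knowledge, for such potentials, $3<p<4$ and a prescribed $\lambda$, even the existence of one solution has remained open outside perturbative situations. We answer this question for all periodic potentials except a closed, nowhere dense set of degenerate ones.

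\subsection*{Notation and statement of the results}

We write $\jb{y}=(1+|y|^2)^{1/2}$ and $\cK f=\frac1{4\pi|y|}*f$, so that $\phi_u=\cK(u^2)$. Integrals are over $\R^3$. The following notion goes back to del Pino and Felmer \cite{dPF}.

\begin{definition}
Let $E$ be a nontrivial linear subspace of $\R^3$, $f\in C(E)$ and $\delta>0$. A \emph{well of depth $\delta$} of $f$ is a nonempty bounded open subset $\Lambda$ of $E$ such that $\min_{\overline\Lambda}f+\delta\le\min_{\partial\Lambda}f$, the boundary being taken in $E$.
\end{definition}

A function with a strict local minimum has a well. The potentials having a well form an open subset of the continuous periodic functions with a given lattice. This subset is dense, since it contains the Morse functions.

\begin{theorem}\label{thm:main}
Let $3<p<6$ and $\lambda>0$. Let $V\in C(\R^3)$ be periodic, and suppose that $V$ or $-V$ has a well. Then \eqref{SP} has a positive solution in $H^1(\R^3)$ if and only if
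\[
\inf\sigma(-\Delta+V)\ge0 .
\]
In that case it has a sequence of positive solutions $u_n\in H^1(\R^3)\cap L^\infty(\R^3)$ with $\|u_n\|_\infty\to\infty$.
\end{theorem}

In particular, infinitely many of these solutions are distinct modulo translations, and $0$ is allowed to be the bottom of the spectrum. We shall deduce the existence part from a statement which does not involve periodicity. Let $G$ be a subgroup of $O(3)$ leaving $V$ invariant, and let $E$ be the subspace of its fixed points. The main case is $G=\{\mathrm{Id}\}$, $E=\R^3$. We assume:
\begin{itemize}
\item[$(V_1)$] There is a bounded Lipschitz function $\psi$ with $\inf\psi>0$ and $-\Delta\psi+V\psi\ge0$ weakly in $\R^3$.
\item[$(V_2)$] There are a unit vector $e\in E$, a sign $s\in\{1,-1\}$ and $\delta,\ell>0$ such that, for every $t\ge0$, the ball $B_\ell(te)$ contains a well of depth $\delta$ of $sV|_E$.
\end{itemize}

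\begin{theorem}\label{thm:general}
Let $3<p<6$ and $\lambda>0$. Let $V$ be bounded and uniformly continuous, and assume $(V_1)$ and $(V_2)$. Then \eqref{SP} has a sequence of positive solutions $u_n\in H^1(\R^3)\cap L^\infty(\R^3)$ with $\|u_n\|_\infty\to\infty$.
\end{theorem}

We now outline the proof.

Equation \eqref{SP} has no small parameter, but a solution can create one. Since the Coulomb kernel is not summable along a line, a very long row of distant bumps generates a very large potential, say of size $\eps^{-2}$, which is almost constant near each bump. In such a potential a bump is a spike of width $\eps$, and its interaction with its own field is negligible precisely when $p>3$. The Coulomb \emph{force}, on the other hand, is summable along a line. It is therefore tiny, and the wells of $V$ suffice to hold the spikes in place.

We implement this picture through a Lyapunov--Schmidt reduction \cite{FW}. Using the number of bumps as a large parameter is an idea of Wei and Yan \cite{WY}, and reductions in weighted sup norms, with constants independent of that number, appear in \cite{AW,LNW}. For Schr\"odinger--Poisson systems, multi-bump solutions were constructed in \cite{DW,RV} in the presence of a semiclassical parameter, and in \cite{DPV,LPY} for radial coefficients with prescribed asymptotics. In those works the electrostatic potential is a small correction. Here it is the leading linear term, so the heights of all the spikes are coupled at order one. They solve a discrete nonlinear system, see Lemma \ref{lem:heights}, and the coupling survives in the linearized operator. The key point, Lemma \ref{lem:linear}, is that this coupling is a contraction, because the mass of a spike is proportional to a power $\kappa\in(-1,1)$ of the potential it feels.

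Before turning to the details, we comment on the assumptions.

\begin{remark}\label{rem:examples}
If $V|_E$ is almost periodic and $V|_E$ or $-V|_E$ has a well, then $(V_2)$ holds, since almost periods are relatively dense. If $V\ge0$, then $(V_1)$ holds with $\psi=1$. Thus Theorem \ref{thm:general} applies to every nonnegative almost periodic potential with a well.

Moreover, a nonconstant almost periodic function of one variable always has a well. Hence the conclusions of Theorem \ref{thm:main} also hold, with the same proof, for every continuous periodic $V$ which is nonconstant along the axis of one of its rotational symmetries. This includes all nonconstant periodic potentials $V=V(x_1)$.
\end{remark}

\begin{remark}
We do not reach \emph{all} periodic potentials. If $V$ is nonconstant and $(V_2)$ fails for every choice of origin and of $G$, our argument does not apply, and the existence question for $3<p<4$ and prescribed $\lambda$ remains open. For such a potential no sublevel set $\{V<t\}$ and no superlevel set $\{V>t\}$ has a bounded component. We also do not know whether the mountain pass level of $I$ is always attained.
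\end{remark}

The spectral condition and the restriction $p>3$ cannot be dropped, as the following standard facts show.

\begin{proposition}\label{prop:nec}
Let $V$ be continuous and periodic, and set $\sigma_0=\inf\sigma(-\Delta+V)$.
\begin{itemize}
\item[(i)] If $2<p<6$ and \eqref{SP} has a positive solution in $H^1(\R^3)$, then $\sigma_0\ge0$.
\item[(ii)] If $2<p\le3$ and $\sigma_0>0$, there is no such solution for $\lambda$ large.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Testing \eqref{SP} with $\varphi^2/u$, where $\varphi\in C_c^\infty(\R^3)$, gives $\int|\nabla\varphi|^2+(V+\lambda\phi_u)\varphi^2\ge0$. Translate $\varphi$ to infinity along the lattice and use $\phi_u\in L^6(\R^3)$.

(ii) We argue as in \cite{Ru}. For some $\theta>0$ we have $\int|\nabla u|^2+Vu^2\ge\theta\|u\|_{H^1}^2$. Also $\int u^3\le\|\nabla u\|_2\|\nabla\phi_u\|_2$ and $\|\nabla\phi_u\|_2^2=\int\phi_uu^2$. Testing \eqref{SP} with $u$ yields $\int(\theta u^2+2\sqrt{\theta\lambda}\,u^3-u^p)\le0$, and the integrand is positive if $\lambda$ is large.
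\end{proof}

Section \ref{sec:prelim} introduces the approximate solutions and estimates them. In Section \ref{sec:proj} we solve the equation up to Lagrange multipliers attached to the positions of the spikes. Section \ref{sec:proof} shows how to choose these positions so that the multipliers vanish.

\section{Preliminary definitions and estimates}\label{sec:prelim}

From now on the assumptions of Theorem \ref{thm:general} are in force and $\eps>0$ is small. Constants, including those implicit in $O(\cdot)$, depend only on $p$, $\lambda$, $V$ and the data in $(V_1)$, $(V_2)$. In particular they do not depend on $\eps$, on the number or the positions of the spikes, or on the index of a spike.

The substitution $u(x)=\eps^{-2/(p-2)}v(x/\eps)$ turns \eqref{SP} into
\begin{equation}\label{scaled}
S(v):=-\Delta v+V_\eps v+\mu\phi_vv-v_+^{p-1}=0,\qquad V_\eps(y):=\eps^2V(\eps y),\quad \mu:=\lambda\eps^{\frac{4(p-3)}{p-2}} .
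\end{equation}
Since $p>3$, we have $\mu\to0$ as $\eps\to0$. We denote by $I_\eps\in C^1(H^1(\R^3))$ the functional \eqref{energy} with $V_\eps,\mu$ in place of $V,\lambda$. The function $\psi_\eps(y)=\psi(\eps y)$ is a positive supersolution of $-\Delta+V_\eps$. Testing with $\varphi^2/\psi_\eps$ and using density, we get
\begin{equation}\label{form}
\int|\nabla\varphi|^2+V_\eps\varphi^2\ge0\qquad\text{for all }\varphi\in H^1(\R^3).
\end{equation}

We shall use the following classical result.

\begin{theorem}[\cite{Kw,We}]\label{thm:Q}
For $2<p<6$, the equation $-\Delta Q+Q=Q^{p-1}$ has a unique positive radial solution in $H^1(\R^3)$. It is strictly decreasing in $|y|$ and decays exponentially, together with its derivatives. The kernel of $-\Delta+1-(p-1)Q^{p-2}$ in $H^2(\R^3)$ is spanned by $\partial_1Q,\partial_2Q,\partial_3Q$.
\end{theorem}

For $b>0$, the function $Q_b(y)=b^{1/(p-2)}Q(\sqrt b\,y)$ solves $-\Delta Q_b+bQ_b=Q_b^{p-1}$, and
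\begin{equation}\label{kappa}
\int Q_b^2=m_*b^\kappa,\qquad m_*:=\int Q^2,\qquad \kappa:=\frac2{p-2}-\frac32\in\left(-1,\frac12\right).
\end{equation}
As $|\kappa|<1$, we can fix $M>1$ such that
\begin{equation}\label{M}
\frac{m_*}{8\pi}M^{-|\kappa|}\ge\frac1M,\qquad \frac{3m_*}{2\pi}M^{|\kappa|}\le M .
\end{equation}
We set $J=[1/M,M]$.

\begin{lemma}\label{lem:profile}
There is $\mu_0>0$ such that, for $b\in J$ and $0\le\mu\le\mu_0$, the equation
\begin{equation}\label{profile}
-\Delta U+bU+\mu\phi_UU=U^{p-1}
\end{equation}
has a positive radial solution $U_{b,\mu}\in H^3(\R^3)$. It depends continuously on $(b,\mu)$ in $H^2(\R^3)$, and satisfies $U_{b,0}=Q_b$ and $U_{b,\mu}+|\nabla U_{b,\mu}|\le Ce^{-|y|/C}$.
\end{lemma}

\begin{proof}
The map $(\nu,U)\mapsto-\Delta U+U+\nu\phi_UU-U_+^{p-1}$ is $C^1$ from $\R\times H^2_{\rm rad}$ to $L^2_{\rm rad}$. By Theorem \ref{thm:Q} and the Fredholm alternative, its derivative in $U$ at $(0,Q)$ is invertible. The implicit function theorem gives a continuous branch of zeros $Q^\nu$ with $Q^0=Q$. For small $\nu\ge0$ they are positive, by the maximum principle.

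Since $Q^\nu\to Q$ uniformly, we have $-\Delta Q^\nu+\frac12Q^\nu\le0$ outside a fixed ball, whence $Q^\nu\le Ce^{-|y|/2}$ by comparison. Elliptic estimates give the bound on the gradient and the $H^3$ regularity. It remains to set $U_{b,\mu}(y)=b^{1/(p-2)}Q^\nu(\sqrt b\,y)$ with $\nu=\mu b^{2/(p-2)-2}$.
\end{proof}

The spacing $D$ and the number $N$ of the spikes are
\[
D:=\eps^{-4},\qquad N:=\left\lceil \exp(D/\mu)\right\rceil .
\]
Indices $i,j$ run over $\{1,\dots,N\}$. Since $\log N\le\sum_{j\ne i}|i-j|^{-1}\le2(1+\log N)$, for small $\eps$ we have
\begin{equation}\label{rows}
\frac1{4\pi}\le\sum_{j\ne i}g_{ij}\le\frac3{4\pi}\quad\text{for every }i,\qquad\text{where}\quad g_{ij}:=\frac{\mu}{4\pi D|i-j|}.
\end{equation}

\begin{lemma}\label{lem:heights}
For small $\eps$ there are $b_1,\dots,b_N\in J$ such that
\begin{equation}\label{meanfield}
b_i=\sum_{j\ne i}g_{ij}m_j\quad\text{for every }i,\qquad\text{where}\quad m_j:=\int U_{b_j,\mu}^2 .
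\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:profile} and \eqref{kappa}, for small $\mu$ and all $b\in J$ we have $\frac12m_*M^{-|\kappa|}\le\int U_{b,\mu}^2\le2m_*M^{|\kappa|}$. By \eqref{M} and \eqref{rows}, the right-hand side of \eqref{meanfield} then defines a continuous map of $J^N$ into itself. Brouwer's theorem applies.
\end{proof}

For each $\eps$ we fix one such solution. The positions of the spikes will vary in the open convex set
\[
\cC:=\left\{\xi=(\xi_1,\dots,\xi_N)\in(\R^3)^N:\ |\xi_i-iDe|<2\ell/\eps\ \text{ for every }i\right\},
\]
and we stress that the $b_i$ do not depend on $\xi$. For small $\eps$ and $\xi\in\cC$,
\begin{equation}\label{dist}
\big||\xi_i-\xi_j|-D|i-j|\big|\le D/4 .
\end{equation}
The approximate solution is
\[
W=W_\xi:=\sum_iU_i,\qquad U_i:=U_{b_i,\mu}(\cdot-\xi_i).
\]
We also introduce the weights
\[
d(y):=\min_i\jb{y-\xi_i},\qquad \rho(y):=\sum_i\jb{y-\xi_i}^{-4},\qquad P(y):=\mu\sum_i\jb{y-\xi_i}^{-1}.
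\]

\begin{lemma}\label{lem:weights}
For small $\eps$ and all $\xi\in\cC$, the following inequalities hold on $\R^3$:
\begin{gather}
\frac1{4d}\le P\le C,\qquad \rho\le\frac{C}{d^2},\qquad W\le\frac{C\rho}{d^2},\qquad \sum_i\jb{y-\xi_i}^{-5}\le4P\rho,\label{w1}\\
\mu\cK\rho\le CP,\qquad P/C\le\mu\phi_W\le CP,\label{w2}\\
0\le W-U_i\le CD^{-2}\jb{y-\xi_i}^2 .\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\xi_i$ be a point of the configuration nearest to $y$. For $j\ne i$, \eqref{dist} gives
\[
\tfrac14D|i-j|\le\tfrac12|\xi_i-\xi_j|\le\jb{y-\xi_j}\le d(y)+|\xi_i-\xi_j|\le4d(y)D|i-j| .
\]
Together with \eqref{rows}, this proves the bounds on $P$. It also shows that $\sum_j\jb{y-\xi_j}^{-2}\le C$. The rest of \eqref{w1} follows, using $U_j\le C\jb{y-\xi_j}^{-6}$.

Next, $\cK(\jb{\cdot}^{-4})\le C\jb{\cdot}^{-1}$, $\phi_{U_j}\ge\jb{\cdot-\xi_j}^{-1}/C$ and $\sum_jU_j^2\le W^2\le C\rho$. These imply \eqref{w2}. Finally, \eqref{w3} follows from $U_j\le C\jb{y-\xi_j}^{-2}$, from \eqref{dist}, and from the elementary inequality
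\begin{equation}\label{peetre}
\jb{y-\xi_i}\jb{y-\xi_j}\ge|\xi_i-\xi_j| .
\end{equation}
\end{proof}

The next lemma expresses that the field of the distant spikes is nearly constant around $\xi_i$.

\begin{lemma}\label{lem:far}
Let $\xi\in\cC$ and $|f_j|\le\jb{\cdot-\xi_j}^{-5}$ for every $j$. Then
\[
\Big|\mu\sum_{j\ne i}\cK f_j(y)-\sum_{j\ne i}g_{ij}\int f_j\Big|\le\frac CD\qquad\text{whenever }|y-\xi_i|\le D/4 .
\]
\end{lemma}

\begin{proof}
From $\big||y-z|^{-1}-|y|^{-1}\big|\le|z|\,|y|^{-1}|y-z|^{-1}$ we obtain
\begin{equation}\label{monopole}
\Big|\cK f(y)-\frac1{4\pi|y|}\int f\Big|\le\frac{C}{|y|^2}\qquad\text{if }|f|\le\jb{\cdot}^{-5}.
\end{equation}
If $|y-\xi_i|\le D/4$ and $j\ne i$, then $\big||y-\xi_j|-D|i-j|\big|\le D/2$ by \eqref{dist}. Hence
\[
\Big|\mu\cK f_j(y)-g_{ij}\int f_j\Big|\le\frac{C\mu}{D|i-j|^2},
\]
and we sum over $j$.
\end{proof}

We work with the norms
\[
\|w\|_*:=\|w/\rho\|_\infty,\qquad \|h\|_{**}:=\|h/(P\rho)\|_\infty .
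\]
By \eqref{w1}, $\|w\|_\infty\le C\|w\|_*$ and $\|h\|_\infty\le C\|h\|_{**}$.

\begin{lemma}\label{lem:error}
Set $R_i:=\mu\phi_W-\mu\phi_{U_i}-b_i$. Then
\begin{equation}\label{error}
|R_i(y)|\le C\eps^4\jb{y-\xi_i},\qquad \|S(W)-V_\eps W\|_{**}\le C\eps^4,\qquad \|S(W)\|_{**}\le C\eps^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $W^2=\sum_jU_j^2+\sum_jU_j(W-U_j)$. By \eqref{w3} the last sum is at most $CD^{-2}\rho$, so by \eqref{w1} and \eqref{w2} it contributes $O(D^{-2})$ to $\mu\phi_W$. Lemma \ref{lem:far} and \eqref{meanfield} then give $|R_i|\le C/D$ for $|y-\xi_i|\le D/4$. Elsewhere, $|R_i|\le C\le C'\jb{y-\xi_i}/D$. This is the first estimate.

By \eqref{profile},
\[
S(W)-V_\eps W=\sum_iR_iU_i-\sum_iU_i\left(W^{p-2}-U_i^{p-2}\right).
\]
Since $p>3$ and $W\le C$, we have $0\le W^{p-2}-U_i^{p-2}\le C(W-U_i)$. Thus the right-hand side is bounded by $C\eps^4\sum_i\jb{y-\xi_i}^{-5}$. Also $|V_\eps W|\le C\eps^2\sum_i\jb{y-\xi_i}^{-5}$. We conclude by \eqref{w1}.
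\end{proof}

\section{Solutions of the projected problems}\label{sec:proj}

Fix a radial, nonincreasing $\zeta\in C_c^\infty(B_1)$ with $\zeta\not\equiv0$, and set $Z_i:=\nabla\zeta(\cdot-\xi_i)$. For $c\in(\R^3)^N$ we write $|c|_\infty=\max_i|c_i|$, and we note that $\|\sum_ic_i\cdot Z_i\|_{**}\le C|c|_\infty$. For every radial $U\in H^1(\R^3)$,
\begin{equation}\label{theta}
\int\partial_kU\,\partial_l\zeta=\theta(U)\,\delta_{kl},\qquad \theta(U):=\frac13\int\nabla U\cdot\nabla\zeta .
\end{equation}
Since $Q_b$ is strictly decreasing, $\theta(Q_b)>0$. By Lemma \ref{lem:profile}, the numbers $\theta_i:=\theta(U_{b_i,\mu})$ therefore lie in $[1/C,C]$ for small $\eps$.

Given $\xi\in\cC$, we want to solve the projected problem
\begin{equation}\label{projected}
S(v)=\sum_ic_i\cdot Z_i,\qquad \int vZ_i=0\quad\text{for every }i,
\end{equation}
with $v$ close to $W$. Let $X$ be the space of continuous functions with $\|w\|_*<\infty$, let $Y$ be the space of measurable functions with $\|h\|_{**}<\infty$, and let
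\[
\cD:=\{w\in X:\ -\Delta w+V_\eps w\in Y\},
\]
with the graph norm. For fixed $\eps$, the weights $\rho$ and $P\rho$ are comparable to $\jb y^{-4}$ and $\jb y^{-5}$. Hence these Banach spaces do not depend on $\xi$, up to equivalence of norms. Moreover $W\in\cD$, and $\cD$ embeds continuously in $H^2(\R^3)$.

For $w\in\cD$ we have $S(W+w)=S(W)+\cL w+\cN(w)$, where $\cL=\cA-\cB$ and
\begin{align*}
\cA w&:=-\Delta w+V_\eps w+\mu\phi_Ww,\\
\cB w&:=(p-1)W^{p-2}w-2\mu W\cK(Ww),\\
\cN(w)&:=2\mu w\cK(Ww)+\mu(W+w)\cK(w^2)-\left[(W+w)_+^{p-1}-W^{p-1}-(p-1)W^{p-2}w\right].
\end{align*}
Lemma \ref{lem:weights} gives $W^{p-2}\le CW\le CP/d$ and $\mu|\cK(Ww)|\le C\|w\|_*P$. Therefore
\begin{equation}\label{B}
|\cB w|\le C\|w\|_*\frac{P\rho}{d}.
\end{equation}
The function $t\mapsto t_+^{p-1}$ is $C^2$, and $\rho^2\le CP\rho$, $\mu\cK(\rho^2)\le CP$. Hence, for $\|w_1\|_*,\|w_2\|_*\le1$,
\begin{equation}\label{N}
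\|\cN(w_1)-\cN(w_2)\|_{**}\le C\left(\|w_1\|_*+\|w_2\|_*\right)\|w_1-w_2\|_* .
\end{equation}
For the same reasons, $S:\cD\to Y$ is of class $C^1$.

We first invert $\cA$. Here the Coulomb potential replaces the spectral gap, which we have not assumed.

\begin{lemma}\label{lem:A}
For small $\eps$ and all $\xi\in\cC$, the operator $\cA:\cD\to Y$ is an isomorphism, and $\|\cA^{-1}h\|_*\le C\|h\|_{**}$.
\end{lemma}

\begin{proof}
For $L\ge1$ let $r_i=(L^2+|y-\xi_i|^2)^{1/2}$ and $\rho_L=\sum_ir_i^{-4}$. We have $|\nabla r_i^{-4}|\le4r_i^{-5}$ and $|\Delta r_i^{-4}|\le12r_i^{-6}$, and $r_i^{-1}\le4P$ by \eqref{w1}. Using $(V_1)$ and \eqref{w2}, we find in the weak sense
\[
\cA(\psi_\eps\rho_L)\ge\mu\phi_W\psi_\eps\rho_L-2\nabla\psi_\eps\cdot\nabla\rho_L-\psi_\eps\Delta\rho_L\ge\left(\frac1C-C\eps-\frac CL\right)P\rho_L ,
\]
with $C$ independent of $L$. Fix $L$ large. For small $\eps$, a constant multiple $\bar w$ of $\psi_\eps\rho_L$ then satisfies $\cA\bar w\ge P\rho$ and $0<\bar w\le C\rho$.

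By \eqref{form} and $\phi_W>0$, the operator $\cA$ is coercive on $H^1_0(B_R)$ for every $R$, and so obeys the weak maximum principle in $B_R$. Given $h\in Y$, the solution $w_R\in H^1_0(B_R)$ of $\cA w_R=h$ thus satisfies $|w_R|\le\|h\|_{**}\bar w$. Letting $R\to\infty$ along a subsequence, we obtain a solution in $\cD$ with the stated bound. If $w\in\cD$ and $\cA w=0$, testing with $w$ and using \eqref{form} gives $w=0$.
\end{proof}

The following lemma is the core of the argument.

\begin{lemma}\label{lem:linear}
For small $\eps$ and all $\xi\in\cC$, $h\in Y$ and $a\in(\R^3)^N$, the problem
\begin{equation}\label{linear}
\cL w=h+\sum_ic_i\cdot Z_i,\qquad \int wZ_i=a_i\quad\text{for every }i,
\end{equation}
has a unique solution $(w,c)\in\cD\times(\R^3)^N$, and
\begin{equation}\label{apriori}
\|w\|_*+|c|_\infty\le C\left(\|h\|_{**}+|a|_\infty\right).
\end{equation}
\end{lemma}

\begin{proof}
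We begin with \eqref{apriori}. If it fails, there are a sequence $\eps\to0$, configurations $\xi\in\cC$ and solutions of \eqref{linear} such that
\[
\|w\|_*+|c|_\infty=1,\qquad \|h\|_{**}+|a|_\infty\to0 .
\]
We omit the index of the sequence. Set
\[
q_j:=2\int U_jw,\qquad t_i:=\sum_{j\ne i}g_{ij}q_j .
\]
These numbers are uniformly bounded, by \eqref{rows}. Since $\mu|\cK(U_iw)|\le C\mu$, Lemma \ref{lem:far} yields
\begin{equation}\label{ti}
|2\mu\cK(Ww)(y)-t_i|\le C(\mu+D^{-1})\qquad\text{for }|y-\xi_i|\le D/4 .
\end{equation}

\emph{Step 1) Behavior near one spike.} Take any sequence of indices $i=i(\eps)$. The functions $w$ and $\Delta w$ are uniformly bounded. Along a subsequence, therefore, $b_i\to b\in J$, $t_i\to t$, $c_i\to\bar c$, and $w(\cdot+\xi_i)\to w_0$ locally uniformly, with $|w_0|\le\jb y^{-4}$. By Lemma \ref{lem:profile}, \eqref{w3}, \eqref{error} and \eqref{ti}, we can pass to the limit in \eqref{linear}:
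\[
L_bw_0+tQ_b=\bar c\cdot\nabla\zeta,\qquad \int w_0\nabla\zeta=0,\qquad\text{where } L_b:=-\Delta+b-(p-1)Q_b^{p-2}.
\]
In particular $w_0\in H^2(\R^3)$. Testing with $\partial_kQ_b$ and using \eqref{theta}, we get $\bar c=0$.

The radial function $\dot Q_b:=\frac{d}{db}Q_b$ satisfies $L_b\dot Q_b=-Q_b$. Thus $w_0-t\dot Q_b$ lies in the kernel of $L_b$ and is orthogonal to $\nabla\zeta$. By Theorem \ref{thm:Q} and \eqref{theta},
\begin{equation}\label{w0}
w_0=t\dot Q_b .
\end{equation}
Dominated convergence and \eqref{kappa} now give
\[
q_i\to2t\int Q_b\dot Q_b=\frac{\kappa t}{b}\int Q_b^2 .
\]
As the sequence of indices was arbitrary, we have proved that
\begin{equation}\label{qi}
|c|_\infty\to0,\qquad \max_j\Big|q_j-\kappa m_j\frac{t_j}{b_j}\Big|\to0 .
\end{equation}

\emph{Step 2) The coupling between the spikes.} Let $\tau:=\max_j|t_j|/b_j$. By \eqref{qi}, \eqref{rows} and \eqref{meanfield},
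\[
|t_i|\le|\kappa|\,\tau\sum_{j\ne i}g_{ij}m_j+o(1)=|\kappa|\,\tau\,b_i+o(1),
\]
uniformly in $i$. Hence $\tau\le|\kappa|\tau+o(1)$. Since $|\kappa|<1$, we conclude that $\tau\to0$.

\emph{Step 3) Conclusion.} Fix $R>1$. By Step 2, \eqref{w0} and \eqref{ti}, both $w$ and $\mu\cK(Ww)$ tend to $0$ uniformly on $\{d\le R\}$, where $P\rho\ge\frac14R^{-5}$. Using \eqref{B} on the complement, we get $\limsup\|\cB w\|_{**}\le C/R$. As $R$ is arbitrary, $\|\cB w\|_{**}\to0$. Lemma \ref{lem:A} then gives
\[
\|w\|_*\le C\left(\|\cB w\|_{**}+\|h\|_{**}+|c|_\infty\right)\to0 .
\]
This contradicts the normalization and proves \eqref{apriori}.

Now fix $\eps$ and $\xi$. A bounded sequence in $\cD$ has a subsequence $w_n$ which converges locally uniformly. Then $\cB w_n$ converges locally uniformly, and hence in $Y$ by \eqref{B}. So $\cB:\cD\to Y$ is compact. Consequently
\[
(w,c)\mapsto\Big(\cL w-\sum_ic_i\cdot Z_i,\ \Big(\int wZ_i\Big)_i\Big)
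\]
is a compact perturbation of the isomorphism $(w,c)\mapsto(\cA w,c)$. It is injective by \eqref{apriori}, and therefore bijective.
\end{proof}

We can now solve the projected problem.

\begin{proposition}\label{prop:proj}
There is $r_0>0$ such that, for small $\eps$ and every $\xi\in\cC$, problem \eqref{projected} has exactly one solution $(v_\xi,c(\xi))\in\cD\times(\R^3)^N$ with $\|v_\xi-W_\xi\|_*\le r_0$. It satisfies
\begin{equation}\label{small}
\|v_\xi-W_\xi\|_*+|c(\xi)|_\infty\le C\eps^2,
\end{equation}
and the map $\xi\mapsto v_\xi$ is of class $C^1$ from $\cC$ to $H^1(\R^3)$.
\end{proposition}

\begin{proof}
Writing $v=W+w$, problem \eqref{projected} becomes \eqref{linear} with
\[
h=-S(W)-\cN(w),\qquad a_i=-\int WZ_i .
\]
Since $\int U_iZ_i=0$, \eqref{w3} gives $|a|_\infty\le CD^{-2}$. By Lemma \ref{lem:linear}, \eqref{error} and \eqref{N}, the corresponding fixed point map is a contraction of $\{w\in X:\|w\|_*\le r_0\}$ into itself, for a small fixed $r_0$ and all small $\eps$. Its fixed point obeys \eqref{small}.

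For fixed $\eps$, the map
\[
(\xi,v,c)\mapsto\Big(S(v)-\sum_ic_i\cdot Z_i,\ \Big(\int vZ_i\Big)_i\Big)
\]
is $C^1$ from $\cC\times\cD\times(\R^3)^N$ to $Y\times(\R^3)^N$. At our solution, its derivative in $(v,c)$ differs from the operator of Lemma \ref{lem:linear} by $\cN'(w)$. By \eqref{N} and \eqref{small}, the latter has norm $O(\eps^2)$ from $X$ to $Y$, so the derivative is invertible. The implicit function theorem provides a local $C^1$ branch of solutions. Since $\|v-W_\xi\|_*$ is continuous in $(\xi,v)$, uniqueness shows that this branch coincides locally with $\xi\mapsto(v_\xi,c(\xi))$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

Consider the reduced functional and the averaged potentials
\[
F(\xi):=I_\eps(v_\xi),\qquad \Gamma_i(z):=\frac12\int V_\eps(y)\,U_{b_i,\mu}^2(y-z)\,dy .
\]
An expansion of $F$ itself would carry an error proportional to $N$, which is far too large. We estimate instead its derivative with respect to one spike at a time.

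\begin{lemma}\label{lem:force}
For small $\eps$, every critical point $\xi\in\cC$ of $F$ satisfies $c(\xi)=0$. Moreover,
\begin{equation}\label{force}
|\nabla_{\xi_i}F(\xi)-\nabla\Gamma_i(\xi_i)|\le C\eps^4\qquad\text{for all }\xi\in\cC\text{ and all }i .
\end{equation}
\end{lemma}

\begin{proof}
Write $v=v_\xi=W+w$ and $c=c(\xi)$, and let $\xi_{ik}$, $c_{ik}$, $Z_{ik}$ denote components. Differentiating the constraints in \eqref{projected}, we find $\int Z_{jl}\,\partial_{\xi_{ik}}v=\delta_{ij}\int v\,\partial_kZ_{il}$. Since $\partial_{\xi_{ik}}F=\int S(v)\,\partial_{\xi_{ik}}v$, it follows that
\[
\nabla_{\xi_i}F=H_ic_i,\qquad H_i:=\int v\,\nabla^2\zeta(\cdot-\xi_i).
\]
By \eqref{theta}, \eqref{w3} and \eqref{small}, $H_i=-\theta_i\mathrm{Id}+O(\eps^2)$. So $H_i$ is invertible, which proves the first assertion, and
\begin{equation}\label{Fc}
\nabla_{\xi_i}F=-\theta_ic_i+O(\eps^4).
\end{equation}

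To compute $c_i$ we test \eqref{projected} with $T:=\partial_kU_i$. Differentiating \eqref{profile}, we obtain
\begin{align*}
\cL T={}&V_\eps T+R_iT-(p-1)\left(W^{p-2}-U_i^{p-2}\right)T\\
&+2\mu(W-U_i)\,\cK(U_iT)+2\mu W\cK\big((W-U_i)T\big).
\end{align*}
We estimate the five terms in $L^1(\R^3)$. The first is $O(\eps^2)$, the second is $O(\eps^4)$ by \eqref{error}, and the third is $O(D^{-2})$ by \eqref{w3}. Since $\int U_iT=0$, \eqref{monopole} gives $|\cK(U_iT)|\le C\jb{y-\xi_i}^{-2}$. By \eqref{peetre}, the fourth term is thus at most $C\sum_{j\ne i}|\xi_i-\xi_j|^{-2}=O(D^{-2})$. By Fubini's theorem, the fifth is at most $2\mu\int(\cK W)(W-U_i)|T|$, which is $O(D^{-2})$ by Lemma \ref{lem:weights}.

Hence $\|\cL T\|_1\le C\eps^2$. As $\cL$ is symmetric on $H^2(\R^3)$, \eqref{small} gives
\[
\int T\,\cL w=\int w\,\cL T=O(\eps^4).
\]
Furthermore, by \eqref{N}, \eqref{small}, \eqref{error} and \eqref{w3},
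\[
\int T\,\cN(w)=O(\eps^4),\qquad \int T\,S(W)=\int V_\eps U_i\,\partial_kU_i+O(\eps^4)=-\partial_k\Gamma_i(\xi_i)+O(\eps^4).
\]
Finally, \eqref{theta} and the decay of $T$ give $\int T\sum_jc_j\cdot Z_j=\theta_ic_{ik}+O(\eps^2D^{-2})$. Altogether,
\[
\theta_ic_i=-\nabla\Gamma_i(\xi_i)+O(\eps^4),
\]
and \eqref{force} follows from \eqref{Fc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By $(V_2)$, each ball $B_\ell(i\eps De)$ contains a well $\Lambda_i\subset E$ of depth $\delta$ of $sV|_E$. Let $\xi$ minimize $sF$ on the compact set
\[
\prod_{i=1}^N\eps^{-1}\overline{\Lambda_i}\subset\cC .
\]
We claim that $\eps\xi_i\in\Lambda_i$ for every $i$, provided that $\eps$ is small. Suppose that $\eps\xi_i\in\partial\Lambda_i$ for some $i$. Let $\xi'$ be obtained from $\xi$ by replacing $\xi_i$ with a point $\xi_i'$ such that $\eps\xi'_i$ minimizes $sV$ on $\overline{\Lambda_i}$. The segment from $\xi$ to $\xi'$ lies in $\cC$ and has length at most $2\ell/\eps$. Integrating \eqref{force} along it, we get
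\[
F(\xi')-F(\xi)=\Gamma_i(\xi_i')-\Gamma_i(\xi_i)+O(\eps^3).
\]
Since $V$ is bounded and uniformly continuous, Lemma \ref{lem:profile} gives $\Gamma_i(z)=\frac12\eps^2m_iV(\eps z)+o(\eps^2)$, uniformly in $i$ and $z$. As $m_i\ge1/C$, it follows that
\[
sF(\xi')-sF(\xi)\le-\tfrac12\eps^2m_i\delta+o(\eps^2)<0 .
\]
This contradicts minimality and proves the claim.

Consequently $\nabla_{\xi_i}F(\xi)$ is orthogonal to $E$ for every $i$. On the other hand, let $G$ act on $\cC$ componentwise. Uniqueness in Proposition \ref{prop:proj} gives $v_{g\eta}=v_\eta\circ g^{-1}$, and so $F(g\eta)=F(\eta)$, for all $g\in G$ and $\eta\in\cC$. Since $\xi$ is fixed by $G$, each $\nabla_{\xi_i}F(\xi)$ belongs to $E$. Thus $\nabla F(\xi)=0$, and by Lemma \ref{lem:force} the function $v=v_\xi$ solves \eqref{scaled}.

By \eqref{small} and Lemma \ref{lem:profile}, $v$ is bounded and $v(\xi_1)\ge1/C$. In particular $\phi_v>0$. Testing \eqref{scaled} with the negative part $v_-$ and using \eqref{form}, we obtain $\int\phi_vv_-^2\le0$. Hence $v\ge0$, and $v>0$ by the strong maximum principle. Therefore, for every small $\eps$,
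\[
u_\eps(x)=\eps^{-\frac2{p-2}}v(x/\eps)
\]
is a positive solution of \eqref{SP} in $H^1(\R^3)\cap L^\infty(\R^3)$, and $\|u_\eps\|_\infty\to\infty$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The spectral condition is necessary by Proposition \ref{prop:nec}. Conversely, let $\psi$ be the positive first eigenfunction of $-\Delta+V$ on the periodicity torus. It is of class $C^1$, and its eigenvalue is $\inf\sigma(-\Delta+V)$, see \cite[Section XIII.16]{ReSi}. If this number is nonnegative, then $(V_1)$ holds. Translating the given well by the lattice, we obtain $(V_2)$ with $G=\{\mathrm{Id}\}$, any unit vector $e$, and $\ell$ large. Theorem \ref{thm:general} applies.
\end{proof}

\end{document}
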